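\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\bs}{\backslash}
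\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\title{computing the Steinberg correspondence for orbits on partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper computes the correspondence between orbits on a partial flag
variety, nilpotent orbits, and components of Spaltenstein varieties.
Ciubotaru, Nishiyama and Trapa \cite[Corollary 2.14]{CNT} established it, as an
abstract bijection, for a symmetric subgroup $K$. We extend it to every
subgroup with finitely many orbits, and show how to read it off from a Weyl
group action by solving linear equations. The procedure is the same in all
types. For a symmetric subgroup its only inputs are the Springer
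correspondence and the labeled weak order on the $K$ orbits on the full flag
variety.

To be specific, let $G$ be a connected complex reductive group with Weyl group
$W$, let $\caP$ be a conjugacy class of parabolic subalgebras of $\frg$, and let
$H\subset G$ be an algebraic subgroup with finitely many orbits on $\caP$. We
do not require $H$ to be connected, reductive or spherical. Given an orbit
$Q=H\cdot\frp$, take a generic point $\xi$ of
$\frp^\perp\cap\frh^\perp\subset\frg^*$. Three invariants of $Q$ arise. The
first is the nilpotent orbit $\caO(Q)=G\cdot\xi$. The second is
\[
\Phi(Q)=\caO(Q)\cap\ol{H\cdot(\frp^\perp\cap\frh^\perp)},
\]
which for $H=K$ is the nilpotent $K$ orbit of $\xi$. The third, $\Psi(Q)$, is
the component through $\frp$ of the Spaltenstein variety of $\xi$, taken up to
conjugacy; equivalently, it is an orbital variety. When $G=\mathrm{GL}(n)$,
$H$ is a Borel subgroup and $\caP$ is the full flag variety, these are the
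shape and the two tableaux of the Robinson-Schensted correspondence \cite{St}.
In general there are three problems:
\begin{enumerate}
\item find $\caO(Q)$;
\item decide when $\Psi(Q)=\Psi(Q')$;
\item decide when $\Phi(Q)=\Phi(Q')$.
\end{enumerate}
For symmetric subgroups, (3) is left open at the end of
\cite[Section 2]{CNT}. That paper identifies the orbits lying over the
Richardson orbit, provided the moment map is birational, and it uses
Kazhdan-Lusztig-Vogan polynomials to do so. Any single instance of (1)--(3)
could of course be handed to elimination theory. What is wanted is a rule in
terms of the combinatorics of the orbit set.

Theorem \ref{t:main} gives such a rule. Order the orbits by dimension, and
consider the space $M$ of functions on $H\bs\caP$. Problem (1) is solved by
column reduction of certain central idempotents of $\Q[W]$ acting on $M$.
Problems (2) and (3) are solved by comparing diagonal entries in two explicit
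algebras of triangular matrices. The answers to (1) and (2) hold for all $G$,
$H$ and $\caP$. The answer to (3) holds for every symmetric subgroup of every
$G$, and for every $H$ if $G$ is classical. In the remaining cases it holds
over each nilpotent orbit with abelian component group. Over the twelve other
orbits of the exceptional groups we obtain, for nonsymmetric $H$, only a
refinement of the partition into fibers, together with a test for equality.

Tableau algorithms for these problems are known for many classical families:
see \cite{vL}, \cite{McG} for complex groups, \cite{T1}, \cite{T2} for real
groups, and \cite{Tr}, \cite{FN} for certain multiple flag varieties. Each is
particular to its family. The general results known to us concern the
\emph{size} of the fibers, or more precisely a representation of $W$. They go
back to Rossmann \cite{Ro} and Tanisaki \cite{Ta}. Recently Ma, Qiu, Yun and Zou
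\cite[Theorem 2.5]{MQYZ} decomposed the corresponding representation for
hyperspherical varieties, and Kapon and Shtotland \cite{KSh} studied it for
spherical varieties. Section \ref{s:param} adapts this circle of ideas to an
arbitrary $H$, by means of a dimension estimate of Aizenbud and Gourevitch
\cite{AG}; we claim little originality for that step.

The new step is in Section \ref{s:compute}. The correspondence is encoded in
the basis of $M$ given by local Euler obstructions, for which no general
combinatorial formula is known. We show that it is enough to know that this
basis is triangular. There are two precedents. For the symmetric group, our
answer to (1) is close to a theorem of Raghavan, Samuel and Subrahmanyam
\cite[Theorem 2]{RSS} on bases of quotients of the group algebra, proved there
with Kazhdan-Lusztig cells. Ciubotaru and Okada \cite{CO} use the
triangularity of Euler obstructions, together with the Fourier transform, to
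determine $p$-adic Arthur packets. We also mention the algorithm of Adams and
Vogan \cite{AV} for associated varieties of Harish-Chandra modules. It does
not compute $\Phi$: at integral infinitesimal character it produces only
special orbits, whereas every nilpotent $K$ orbit is a value of $\Phi$ on the
full flag variety.

Section \ref{s:sym} returns to symmetric subgroups. There we prove the
multiplicity one statement that (3) requires, match each fiber of $\Phi$ with
the characteristic of its nilpotent orbit, and recover the closure order on
nilpotent $K$ orbits. Section \ref{s:ex} contains examples, the last of which
proves the nil-projection conjecture of \cite{FN}.

\section{parametrizing $H\bs\caP$}
\label{s:param}

Two results of this section are needed later: the bijection of Proposition
\ref{p:param}, and its linear version, Proposition \ref{p:linear}.

The center of $G$ plays no role, so we take $G$ adjoint. A symmetric subgroup
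then means an open subgroup of the fixed group of an involution. Write $\caB$
for the full flag variety, $\pi:\caB\to\caP$ for the projection,
$n=\dim\caB$ and $m=\dim\caP$. Let $\caN\subset\frg^*$ be the nilpotent cone,
and let $\caN_\caP$ be the image of the moment map
$\mu_\caP:T^*\caP\to\caN$. For an orbit $\caO=G\cdot\xi$ in $\caN_\caP$, put
\[
A=A(\xi)=G_\xi/G_\xi^\circ,\qquad
\caP_\xi=\{\frp\in\caP\mid\xi\in\frp^\perp\},\qquad
X_\xi=\{g\in G\mid g\xi\in\frh^\perp\}.
\]
The Springer fiber $\caB_\xi$ has pure dimension $n-\frac12\dim\caO$ and
contains $\pi^{-1}(\caP_\xi)$. Hence $\dim\caP_\xi\le m-\frac12\dim\caO$. Let
$I(\xi)$ be the set of irreducible components of $\caP_\xi$ attaining this
bound.

Aizenbud and Gourevitch \cite{AG} prove that $H\bs\caP$ is finite if and only if
\begin{equation}
\label{e:ag}
\dim(\caO\cap\frh^\perp)\le\tfrac12\dim\caO
\quad\text{for every orbit }\caO\subset\caN_\caP.
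\end{equation}
Thus $\dim X_\xi\le\frac12\dim\caO+\dim G_\xi$. Let $\wt\Sigma(\xi)$ be the set
of components of $X_\xi$ attaining this bound, and set
$\Sigma(\xi)=H\bs\wt\Sigma(\xi)$. The group $A$ acts on $I(\xi)$, and it acts
on $\wt\Sigma(\xi)$ and $\Sigma(\xi)$ by $a\cdot X=Xa^{-1}$.

\begin{prop}
\label{p:param}
As $\xi$ runs over representatives of the $G$ orbits on $\caN_\caP$, there is a
bijection
\[
H\bs\caP\longrightarrow\coprod_\xi A(\xi)\bs\bigl(\Sigma(\xi)\times I(\xi)\bigr).
\]
The orbit corresponding to $(HX,C)$ contains $g\cdot\frp$ for generic
$(g,\frp)\in X\times C$.
\end{prop}

\pf
The variety $\mu_\caP^{-1}(\frh^\perp)$ is the union of the conormal bundles
$T^*_Q\caP$. So it has pure dimension $m$, and $H\bs\caP$ indexes the $H$
orbits on its components. By taking closures, these components correspond to
the $m$-dimensional components of the pieces
$\mu_\caP^{-1}(\caO\cap\frh^\perp)$. The map
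\[
X_\xi\times\caP_\xi\longrightarrow\mu_\caP^{-1}(\caO\cap\frh^\perp),
\qquad(g,\frp)\mapsto(g\frp,g\xi),
\]
is an $H$ equivariant principal $G_\xi$ bundle. Components of its base
therefore correspond to $A$ orbits of pairs $(X,C)$ of components, and have
dimension $\dim X+\dim C-\dim G_\xi$. This equals $m$ exactly when both bounds
above are attained.
\qed
\medskip

In these terms $\caO(Q)=G\cdot\xi$, while $\Phi(Q)$ and $\Psi(Q)$ are the images
of $(HX,C)$ in $A\bs\Sigma(\xi)$ and $A\bs I(\xi)$. We identify the first with
the subvariety $Z=HX\cdot\xi$ of $\caO\cap\frh^\perp$, and write $A_Z\subset A$
for the stabilizer of $HX$; it is defined up to conjugacy. The orbits with
given $\Phi$ and $\Psi$ are indexed by $A_Z\bs A/A_C$, where $A_C$ is the
stabilizer of $C$.

Two cases deserve mention. If $H=K$ is symmetric, then $\caO\cap\frk^\perp$ is
a finite union of $K$ orbits of dimension $\frac12\dim\caO$ \cite{KR}. These
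are the varieties $Z$, and for $\xi\in Z$ the group $A_Z$ is the image of
$K_\xi$. So we recover \cite[Corollary 2.14]{CNT}. If $H=P$ is the stabilizer
of a point $\frp_\circ\in\caP$, then $g\mapsto g^{-1}\frp_\circ$ identifies
$\Sigma(\xi)$ with $I(\xi)$. View $P\bs\caP$ as $G\bs(\caP\times\caP)$. The
orbit $O$ attached to $(C',C)$ is then the generic relative position on
$C'\times C$. If $O^*$ is attached to $(C,C')$, exchanging the two factors
shows that
\begin{equation}
\label{e:swap}
\dim O^*=\dim O.
\end{equation}

We now bring in the Weyl group. For a simple root $\alpha$, let
$\pi_\alpha:\caB\to\caP_\alpha$ be the corresponding $\mathbb P^1$ bundle, and
call its fibers $\alpha$-lines. On $\Q$-valued constructible functions on
$\caB$ set
\[
s_\alpha f=f-\pi_\alpha^*\pi_{\alpha*}f,
\]
where $\pi_{\alpha*}$ is integration with respect to the Euler characteristic
$\chi$. Then $-s_\alpha f(\frb)$ is the integral of $f$ over the flags in
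position $s_\alpha$ to $\frb$, so the Bruhat decomposition gives the braid
relations. Also $s_\alpha^2=1$, since $\chi(\mathbb P^1)=2$. Thus $W$ acts.
Let $W(\caP)$ be the parabolic subgroup of $W$ of type $\caP$, and put
\[
\varepsilon=\frac1{|W(\caP)|}\sum_{w\in W(\caP)}\mathrm{sgn}(w)\,w,
\qquad\caR=\varepsilon\,\Q[W]\,\varepsilon.
\]
We have $s_\alpha f=-f$ exactly when $f$ is constant on $\alpha$-lines, so the
image of $\varepsilon$ consists of the functions pulled back from $\caP$. Hence
$\caR$, and also the center of $\Q[W]$, acts on the space
\[
M=\bigoplus_{Q\in H\bs\caP}\Q\,\one_Q
\]
of $H$ invariant functions on $\caP$, regarded as functions on $\caB$.

If $H\bs\caB$ is finite, this action is completely explicit. For
$Q\in H\bs\caB$ and an $\alpha$-line $l$ meeting $Q$,
\begin{equation}
\label{e:graph}
s_\alpha\one_Q=\one_Q-\chi(Q\cap l)\sum_{\pi_\alpha(Q')=\pi_\alpha(Q)}\one_{Q'}.
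\end{equation}
Here $Q\cap l$ consists of one or two points, or is the complement of at most
two points. For a symmetric subgroup, $\chi(Q\cap l)$ is $0$ if $\alpha$ is
real, $1$ if it is complex or noncompact imaginary of type I, and $2$ if it is
compact imaginary or noncompact imaginary of type II. By the \emph{labeled
weak order} we mean the data in \eqref{e:graph} together with the dimensions of
the orbits.

We shall use three standard facts. Let
$i:D_\alpha\to T^*\caB$ be the inclusion of the divisor
$D_\alpha=\caB\times_{\caP_\alpha}T^*\caP_\alpha$, and let
$q:D_\alpha\to T^*\caP_\alpha$ be the projection.
\begin{enumerate}
\item[(F1)] For locally closed $Y\subset\caN$, convolution gives an action of
$W$ on the rational Borel-Moore homology of $\mu_\caB^{-1}(Y)$. It is compatible
with closed and open inclusions, and
$s_\alpha=1+i_*q^*q_*i^!$ (\cite{KL}, \cite[Sections 2.7 and 3.4]{CG}).
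\item[(F2)] The top homology of $\caB_\xi$ decomposes under $W\times A$ as
$\Sp(\xi)=\bigoplus_{\tau\in\widehat A}\sigma_{\xi,\tau}\otimes\tau$. As $\xi$
runs over representatives of the nilpotent orbits, the nonzero
$\sigma_{\xi,\tau}$ are the irreducible representations of $W$, each occurring
once \cite[Sections 3.5 and 3.6]{CG}. We say that $\sigma_{\xi,\tau}$ is
attached to $G\cdot\xi$. All irreducible representations of $W$ and of $A$ are
defined over $\Q$.
\item[(F3)] The characteristic cycle $\CC$ is an isomorphism from constructible
functions on $\caB$ to conic Lagrangian cycles in $T^*\caB$. For $Y$ closed and
irreducible, it takes $(-1)^{\dim Y}\mathrm{Eu}_Y$ to the conormal variety of
$Y$. The Euler obstruction $\mathrm{Eu}_Y$ is supported on $Y$, equals $1$ on
its smooth locus, and commutes with smooth pullback. The direct and inverse
image formulas give
$\CC(\pi_\alpha^*\pi_{\alpha*}f)=-i_*q^*q_*i^!\CC(f)$
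(\cite{Ke}, \cite[Sections 9.4 and 9.7]{KS}).
\end{enumerate}

By (F1), a cycle in $\Sp(\xi)$ on which $s_\alpha$ acts by $-1$ lies in the
image of $i_*q^*$, so its components are unions of $\alpha$-lines. The converse
holds because $q_*i^!i_*q^*=-2$. Therefore, as in \cite{BM}, the classes
$[\pi^{-1}(C)]$ with $C\in I(\xi)$ form a basis of $\varepsilon\Sp(\xi)$. We
write
\begin{equation}
\label{e:V}
V=\varepsilon\Sp(\xi)=\Q[I(\xi)]=\bigoplus_\tau V_\tau\otimes\tau,
\qquad V_\tau=\varepsilon\sigma_{\xi,\tau}.
\end{equation}
The nonzero $V_\tau$ are pairwise inequivalent absolutely simple $\caR$-modules.
In particular $\caR$ surjects onto $\End_A(V)$.

For $Q\in H\bs\caP$ define $u_Q$ by
$\CC(u_Q)=[\ol{T^*_{\pi^{-1}(Q)}\caB}]$. By (F3), $u_Q$ lies in $M$, and
\begin{equation}
\label{e:tri}
u_Q\in\pm\one_Q+M_{<Q},\qquad
M_{<Q}:=\mathrm{span}\{\one_{Q'}\mid\dim Q'<\dim Q\}.
\end{equation}
So the $u_Q$ form a basis of $M$. For a union $\Xi$ of nilpotent orbits, let
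$z_\Xi\in\Q[W]$ be the sum of the central idempotents of the irreducible
representations attached to orbits in $\Xi$.

\begin{prop}
\label{p:linear}
Let $\Xi\subset\caN$ be closed and $G$ stable.
\begin{enumerate}
\item The $u_Q$ with $\caO(Q)\subset\Xi$ form a basis of $z_\Xi M$.
\item If $\caO=G\cdot\xi\subset\caN_\caP$ is open in $\Xi$, there is an
isomorphism of $\caR$-modules
\[
z_\Xi M/z_{\Xi\smallsetminus\caO}M\simeq\bigl(\Q[\Sigma(\xi)]\otimes V\bigr)^A.
\]
For $\caO(Q)=\caO$, it takes $u_Q$ to the sum of the $A$ orbit in
$\Sigma(\xi)\times I(\xi)$ corresponding to $Q$.
\end{enumerate}
\end{prop}

\pf
For a locally closed union of orbits $Y$, let $L(Y)$ be the Borel-Moore homology
in degree $2n$ of $\mu_\caB^{-1}(Y\cap\caN_\caP\cap\frh^\perp)$. By
\eqref{e:ag} this variety has dimension at most $n$, so its $n$-dimensional
components form a basis of $L(Y)$. Thus $L(\Xi)$ is a $W$-submodule of
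$L(\caN)$, and $L(\Xi)/L(\Xi\smallsetminus\caO)=L(\caO)$. The proof of
Proposition \ref{p:param}, with $\caB_\xi$ in place of $\caP_\xi$, gives
\begin{equation}
\label{e:LO}
L(\caO)\simeq\bigl(\Q[\wt\Sigma(\xi)]\otimes\Sp(\xi)\bigr)^A,
\end{equation}
where each component goes to the sum of its $A$ orbit of pairs. To find the
coefficient of $X\in\wt\Sigma(\xi)$, one takes the fiber of a cycle over $g\xi$,
for generic $g\in X$, and translates it by $g^{-1}$. Over a small analytic
neighborhood of $g\xi$, the spaces $T^*\caB$, $D_\alpha$ and $T^*\caP_\alpha$
are compatibly the products of an open subset of $\caO$ with the preimages of a
transverse slice. The maps $i$ and $q$ are $G$ equivariant and act on the slice
factor only. By (F1), the isomorphism \eqref{e:LO} is therefore $W$ equivariant.

Consequently every constituent of $L(\caO)$ is attached to $\caO$, and (F2)
gives $L(\Xi)=z_\Xi L(\caN)$. By (F1) and (F3), $\CC^{-1}(L(\caN))$ is $W$
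stable and $\CC$ is equivariant on it. This space contains $M$. So $f\in M$ is
fixed by $z_\Xi$ if and only if $\CC(f)\in L(\Xi)$. The cycles $\CC(u_Q)$ have
no components in common, and each component of $\CC(u_Q)$ lies generically over
$\caO(Q)$. This proves (1). If $\caO(Q)=\caO$, then \eqref{e:LO} takes
$\CC(u_Q)$ to the sum of $X\otimes[\pi^{-1}(C)]$ over all pairs $(X,C)$
corresponding to $Q$. Identifying each element of $\Sigma(\xi)$ with the sum of
its members gives (2).
\qed

\section{computing the parametrization}
\label{s:compute}

This section proves Theorem \ref{t:main}. Proposition \ref{p:linear} describes
the parametrization in terms of the unknown functions $u_Q$, and our task is to
eliminate them.

Say that $f\in M$ is \emph{led by} $Q$ if $f\in\Q^\times\one_Q+M_{<Q}$. By
\eqref{e:tri} it is equivalent to ask that $f\in\Q^\times u_Q+M_{<Q}$, and
$M_{<Q}$ is also spanned by the $u_{Q'}$ with $\dim Q'<\dim Q$.

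\begin{prop}
\label{p:lead}
Let $\Xi\subset\caN$ be closed and $G$ stable. Then $\caO(Q)\subset\Xi$ if and
only if $z_\Xi M$ contains a function led by $Q$.
\end{prop}

\pf
If $\caO(Q)\subset\Xi$, take $u_Q$. Conversely, a function led by $Q$ involves
$u_Q$ with nonzero coefficient, so Proposition \ref{p:linear}(1) applies.
\qed
\medskip

Now fix $\caO=G\cdot\xi$ of the form $\caO(Q)$, and let $\Xi$ be the union of
$\caO$ and all nilpotent orbits of smaller dimension. Put
\[
E=z_\Xi M/z_{\Xi\smallsetminus\caO}M.
\]
For each $Q$ over $\caO$ (that is, with $\caO(Q)=\caO$), choose any
$f_Q\in z_\Xi M$ led by $Q$. The images of the $f_Q$ form a basis of $E$.

\begin{defn}
\label{d:tri}
An endomorphism $t$ of $E$ is \emph{triangular} if for each $Q$ over $\caO$
there is a scalar $\delta_Q(t)$ such that
\[
tf_Q\in\delta_Q(t)f_Q+\mathrm{span}\{f_{Q'}\mid\dim Q'<\dim Q\}.
\]
\end{defn}

The triangular endomorphisms form an algebra, and each $\delta_Q$ is an algebra
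homomorphism. A different choice of the $f_Q$ amounts to a triangular change of
basis, so it alters neither the algebra nor the $\delta_Q$. We may therefore
compute with any $f_Q$, and argue with $f_Q=u_Q$.

Let $E^P$ be the space $E$ formed for the subgroup $P$, with the same $\caP$ and
$\caO$. Define
\begin{align*}
\caS&=\{r\in\caR\mid r\text{ is triangular on both $E$ and $E^P$}\},\\
\caT&=\{t\in\End_\caR(E)\mid t\text{ is triangular}\}.
\end{align*}
Each is the solution space of a system of linear equations over $\Q$.

\begin{theorem}
\label{t:main}
Let $H$ be any algebraic subgroup with finitely many orbits on $\caP$.
\begin{enumerate}
\item[(a)] For every $Q\in H\bs\caP$ and every closed $G$ stable $Y\subset\caN$,
\[
\caO(Q)\subset Y\iff(1-z_Y)\one_Q\in(1-z_Y)M_{<Q}.
\]
\item[(b)] Let each of $Q$ and $Q'$ be an orbit of $H$ or of $P$ lying over
$\caO$. Then $\Psi(Q)=\Psi(Q')$ if and only if $\delta_Q=\delta_{Q'}$ on $\caS$.
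\item[(c)] Let $Q,Q'\in H\bs\caP$ lie over $\caO$, and put $Z=\Phi(Q)$. If
$\delta_Q=\delta_{Q'}$ on $\caT$, then $\Phi(Q)=\Phi(Q')$. The converse holds
whenever $\mathrm{ind}_{A_Z}^A(1)$ is multiplicity free. This is the case if
$H$ is symmetric, and for every $H$ if $A$ is abelian (in particular, if $G$ is
classical).
\end{enumerate}
\end{theorem}

\pf
Since $z_YM$ is the kernel of $1-z_Y$ on $M$, part (a) restates Proposition
\ref{p:lead}.

We turn to (b). For an $A$ orbit $J\subset I(\xi)$, let $e_J\in\End_A(V)$ be the
coordinate projection onto $\Q[J]$. Choose a lift to $\caR$ and denote it in
the same way. By Proposition \ref{p:linear}(2), in both $E$ and $E^P$ it fixes
$u_Q$ if $\Psi(Q)=J$ and kills $u_Q$ otherwise. So $e_J\in\caS$, and
$\delta_Q=\delta_{Q'}$ forces $\Psi(Q)=\Psi(Q')$.

For the converse, fix $r\in\caS$ and let $t=e_Jre_J\in\caS$. We claim that $t$
acts on $V$ as a scalar multiple of $e_J$. Identify $C'\otimes C$ with the
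matrix unit taking $C'$ to $C$. Then
\[
E^P\simeq\bigl(\Q[I(\xi)]\otimes V\bigr)^A=\End_A(V),
\]
with $\caR$ acting by left multiplication. The $u_O$, for $O\in P\bs\caP$ over
$\caO$, become matrices of zeros and ones with disjoint supports, and $u_{O^*}$
is the transpose of $u_O$. The orbit $D$ corresponding to
$\{(C,C)\mid C\in J\}$ has $u_D=e_J$. Since $t$ is triangular, in $\End_A(V)$
we have
\[
t=tu_D=c\,u_D+\sum_{\dim O<\dim D}c_O\,u_O.
\]
Fix $O$ with $\dim O<\dim D$. By \eqref{e:swap}, also $\dim O^*<\dim D$. Using
triangularity a second time, we see that $tu_{O^*}$ does not involve $u_D$. As
$\tr(e_Ju_{O'})=0$ for $O'\ne D$, it follows that
\[
0=\tr(e_Jtu_{O^*})=\tr(tu_{O^*})=c_O\,\tr(u_Ou_{O^*}).
\]
The last trace is the number of nonzero entries of $u_O$. So $c_O=0$, which
proves the claim. Now for every $Q$ with $\Psi(Q)=J$ we have
$\delta_Q(r)=\delta_Q(e_Jre_J)=c$. This proves (b).

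For (c), let $E_Z$ be the span in $E$ of the $u_Q$ with $\Phi(Q)=Z$. By
Proposition \ref{p:linear}(2), $E$ is the direct sum of the $\caR$-submodules
$E_Z$. The projections $p_Z$ are diagonal in the basis $\{u_Q\}$, so they lie in
$\caT$. Hence $\delta_Q=\delta_{Q'}$ forces $\Phi(Q)=\Phi(Q')$.

Conversely, assume $\dim\tau^{A_Z}\le1$ for all $\tau\in\widehat A$, and let
$t\in\caT$. Replacing $t$ by $p_Ztp_Z$ does not change $\delta_Q(t)$ when
$\Phi(Q)=Z$, so we may regard $t$ as an endomorphism of $E_Z$. Taking the
coefficient of a point of $\Sigma(\xi)$ over $Z$ identifies $E_Z$ with
\[
V^{A_Z}=\bigoplus_\tau V_\tau\otimes\tau^{A_Z},
\]
and identifies the $u_Q$ with the sums of the $A_Z$ orbits on $I(\xi)$. By
Schur's lemma, $t$ is a rational scalar on each summand. Give $V$ the inner
product for which $I(\xi)$ is an orthonormal basis. It is $A$ invariant, so the
summands are orthogonal, and therefore $t$ is self-adjoint. The $u_Q$ are
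orthogonal too. A self-adjoint operator which is triangular in an orthogonal
basis is diagonal in it, so $tu_Q=\delta_Q(t)u_Q$. Finally,
\[
\sum_{\Phi(Q)=Z}u_Q=\sum_{C\in I(\xi)}C
\]
is fixed by $A$. It thus lies in the summand with $\tau$ trivial, and is an
eigenvector of $t$. So all the $\delta_Q(t)$ with $\Phi(Q)=Z$ are equal.

The multiplicity hypothesis is clear for abelian $A$. For symmetric subgroups
it is Proposition \ref{p:gelfand} below.
\qed

\begin{remark}
\label{r:test}
The module $V_{\mathrm{triv}}=V^A$ is nonzero and occurs exactly once in each
$E_Z$. So its multiplicity in $E$ is the number of fibers of $\Phi$ over $\caO$.
For any $H$, the classes defined by $\caT$ refine these fibers, and they are the
fibers if and only if their number equals that multiplicity.
\end{remark}

\begin{remark}
If $A$ is abelian, its action on $I(\xi)$ permutes the orbits with given $\Phi$
and $\Psi$ transitively. This action can be computed as well. An element
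$a\in A$ acts on $E$ as any central element of $\Q[W]$ which is $\tau(a)$ on
each $\sigma_{\xi,\tau}$. List the $Q$ by increasing dimension. The matrix of
$a$ in the basis $\{f_Q\}$ is a triangular conjugate of the desired permutation
matrix, so the permutation is the one indexing its Bruhat cell.
\end{remark}

\section{applications to symmetric subgroups}
\label{s:sym}

We first supply the multiplicity statement used in Theorem \ref{t:main}(c), and
then draw consequences for nilpotent $K$ orbits. Throughout, $K$ is open in
$G^\theta$, and the Killing form identifies $\frk^\perp$ with
$\frs=\frg^{-\theta}$. Every nilpotent $e\in\frs$ belongs to an
$\mathfrak{sl}_2$ triple $(e,h,e')$ with $h\in\frk$ and $e'\in\frs$ \cite{KR}.
We call $h$ a characteristic of $K\cdot e$.

The next proof is the only one that goes case by case. It uses the following
entries of the tables in \cite[Section 13.1]{Ca}. If $G$ is simple and $A$ is
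not abelian, then $G$ is exceptional and $A$ is $S_3$, $S_4$ or $S_5$. The last
two occur only for one distinguished orbit in $\mathrm F_4$ and one in
$\mathrm E_8$. If $A=S_3$, the identity component of the reductive centralizer
is trivial or of type $\mathrm A_1$, $\mathrm T_2$, $3\mathrm A_1$ or
$\mathrm D_4$. In $\mathrm E_6$ the only such orbit is $\mathrm D_4(a_1)$, and
the type is $\mathrm T_2$.

\begin{prop}
\label{p:gelfand}
For every nilpotent $K$ orbit $Z\subset\frs$, the representation
$\mathrm{ind}_{A_Z}^A(1)$ is multiplicity free.
\end{prop}

\pf
The property persists when $A_Z$ is enlarged. So we may take $K$ connected, and
then assume that $\theta$ is transitive on the simple factors of $G$. If there
are two factors, then $A_Z$ is the diagonal in $A=A'\times A'$, and the
assertion holds. So let $G$ be simple and $A$ nonabelian.

Suppose first that $\theta$ is inner. It lifts to conjugation by an element $t$
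of the simply connected cover $\wt G$. By Steinberg's connectedness theorem,
$\wt G^\theta$ maps onto $K$. Let $F$ be the centralizer in $\wt G$ of a triple
$(e,h,e')$ for $Z$. Then $A=F/F^\circ Z(\wt G)$, and $A_Z$ contains the image of
$F^\theta$. The element $s=t\exp(\pi\sqrt{-1}\,h/2)$ lies in $F$, and $\theta$
acts on $F$ as conjugation by $s$. In particular $s^2$ is central in $F$.

If $A=S_k$ with $k=4$ or $5$, then $F=A$ and $s^2=1$. So $F^\theta$ is $S_k$,
$S_2\times S_{k-2}$, or dihedral of order $8$. In the second case the induced
representation is $[k]+[k-1,1]+[k-2,2]$. In the third it is $[4]+[2,2]$ or
$[5]+[4,1]+[3,2]+[2,2,1]$. All are multiplicity free.

If $A=S_3$, every nontrivial subgroup has the required property. Suppose that
$A_Z=1$. Then the centralizer of $s$ in $F$ lies in $F^\circ Z(\wt G)$. After
changing $t$ by a central element, we have $s\in F^\circ$. The $F$ conjugates of
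$s$ fall into six $F^\circ$ classes, which $A$ permutes freely, and all of them
have the same square. In particular $A$ embeds in $\mathrm{Out}(F^\circ)$. We
rule out each type of $F^\circ$.
\begin{itemize}
\item If $F^\circ$ has rank at most two, a maximal torus meets all six classes
but contains at most four square roots of $s^2$.
\item In type $\mathrm D_4$, the group $A$ acts as the full triality group. So
$F^\circ$ is simply connected or adjoint, and $s^2=1$. Each of these two groups
has only five classes of elements with square $1$.
\item In type $3\mathrm A_1$, write $F^\circ=\mathrm{SL}(2)^3/\Gamma$, with $A$
permuting the factors. Each coordinate of a lift of $s$ is conjugate to $1$, to
$-1$, or to an element $j$ of order four. By freeness we may take the lift to be
$(1,-1,j)$. Since $s^2=(1,1,-1)\Gamma$ is fixed by $A$, the group $\Gamma$
contains $(-1,1,-1)$ and $(1,-1,-1)$, hence also $(-1,-1,1)$. But then
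exchanging the first two factors fixes the class of $s$.
\end{itemize}

Finally suppose that $\theta$ is outer, so that $G$ has type $\mathrm E_6$. The
center of $\wt G$ has odd order, so $G^\theta$ is connected. Let $F$ now be the
centralizer of the triple in $G$. It is an extension of $A=S_3$ by a torus $T$
of rank two. The kernel of the action of $A$ on $T$ is the component group of
$e$ in the Levi subgroup $Z_G(T)$. That subgroup has type $\mathrm D_4$ and
connected center, so the kernel is a $2$-group. Being normal in $S_3$, it is
trivial. Hence $X_*(T)$ is a hexagonal lattice, and $\theta$ acts on it as $1$,
as $-1$, or as a reflection exchanging the two vectors of some basis. The image
of $F^\theta$ in $A^\theta$ has index at most $|H^1(\langle\theta\rangle,T)|$.
In the first case $A^\theta=A$ and this bound is $4$. In the other two the bound
is $1$, and $A^\theta\ne1$ because every automorphism of $S_3$ is inner. So
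$A_Z\ne1$ in all cases.
\qed

\begin{cor}
\label{c:sym}
For every symmetric subgroup $K$ and every $\caP$, the map $Q\mapsto\caO(Q)$ and
the fibers of $\Phi$ and of $\Psi$ are computed by linear algebra over $\Q$ from
the labeled weak order on $K\bs\caB$ and the Springer correspondence. For
$\caP=\caB$, the characters $\delta_Q$ of $\caT$ are in bijection with the $K$
orbits on $\caO\cap\frs$.
\end{cor}

\pf
Combine \eqref{e:graph}, applied to $K$ and to $P$, with Theorem \ref{t:main}.
For $\caP=\caB$ the set $I(\xi)$ is never empty, so $\Phi$ is surjective.
\qed

\begin{remark}
Let $\caO$ be dense in $\caN_\caP$. The orbits over $\caO$ are the
$\caP$-regular orbits of \cite{CNT}. On $M$ we have
$1-z_{\caN_\caP\smallsetminus\caO}=z_\caO$, so Theorem \ref{t:main}(a) becomes
\[
Q\text{ is $\caP$-regular}\iff z_\caO\one_Q\notin z_\caO M_{<Q}.
\]
Unlike \cite[Remark 3.10]{CNT}, this needs neither the birationality of
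$\mu_\caP$ nor Kazhdan-Lusztig-Vogan polynomials.
\end{remark}

It remains to match the classes in Corollary \ref{c:sym} with the customary
labels of nilpotent $K$ orbits, namely their characteristics. We may take $K$
connected and $\caP=\caB$, since $\Phi$ commutes with $K$ saturation and is
unchanged on passing to the dense orbit in $\pi^{-1}(Q)$.

Fix a Cartan subalgebra $\frt_K\subset\frk$ with Weyl group $W_K$. Let
$\C^\times$ scale $\frs$ and the fibers of $T^*\caB$, with weight $\hbar$. Let
$\frt=\frb/\frn$ be the abstract Cartan subalgebra, with the roots in $\frn$
positive and $\rho$ their half sum. Sending a weight $\lambda$ to
$c_1(G\times_B\C_\lambda)$ makes each $p\in\Q[\frt,\hbar]$ an equivariant class
on $T^*\caB$. For $f\in M$ put
\[
\phi(p,f)=\mu_{\caB*}\bigl(p\cap\CC(f)\bigr)\in
H_*^{K\times\C^\times}(\frs)=\Q[\frt_K,\hbar]^{W_K}.
\]
This can be calculated without knowing $\CC(f)$. If $Q=K\cdot\frb$ is closed and
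$\frt_K\subset\frb$, then $\CC(\one_Q)=(-1)^{\dim Q}[T^*_Q\caB]$, and
localization gives
\begin{equation}
\label{e:closed}
\phi(p,\one_Q)=\sum_{w\in W_K}w\left(p|_{\frt_K}\cdot
\frac{\prod_\beta(\beta+\hbar)}{\prod_\gamma\gamma}\right).
\end{equation}
Here $\beta$ runs over the weights of $\frs/(\frs\cap\frn)$ and $\gamma$ over
those of $\frk\cap\frn$, with multiplicity. Next, $[D_\alpha]=\alpha+\hbar$ and
$q^*q_*p=(s_\alpha p-p)/\alpha$. So (F1), (F3) and the projection formula give
\begin{equation}
\label{e:rec}
\phi\bigl(p,(s_\alpha-1)f\bigr)=
\phi\Bigl((\alpha+\hbar)\frac{s_\alpha p-p}{\alpha},\,f\Bigr).
\end{equation}
(In top degree, equivariant and ordinary homology agree.) The minimal orbits in
the weak order are closed \cite{RS}, so by \eqref{e:graph} the closed orbits
generate $M$ under $W$. Hence \eqref{e:closed} and \eqref{e:rec} determine
$\phi$.

Keep $\caO$, $\Xi$ and $E$ as in Section \ref{s:compute}, and let
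$d=n-\frac12\dim\caO$. For any nilpotent $K$ orbit $Y\subset\frs$, with
characteristic $h_Y\in\frt_K$, define
\[
\ell_Y(f)=\phi(\rho^d,f)(h_Y,-2),\qquad f\in z_\Xi M.
\]
The idea of detecting a closure relation by restricting an equivariant class is
taken from Feh\'er and Patakfalvi \cite{FP}.

\begin{prop}
\label{p:label}
Each $\ell_Y$ descends to $E$. Let $Z$ be a $K$ orbit in $\caO\cap\frs$.
\begin{enumerate}
\item There are orbits $Q$ over $\caO$ with $\ell_Z(f_Q)\ne0$, and any such
orbit of least dimension satisfies $\Phi(Q)=Z$.
\item There is $f\in E$ with $\ell_Z(f)\ne0$ and $\ell_{Z'}(f)=0$ for all other
$K$ orbits $Z'\subset\caO\cap\frs$. For any such $f$, we have $Y\subset\ol Z$ if
and only if $\ell_Y(f)\ne0$.
\end{enumerate}
\end{prop}

\pf
The class $\phi(\rho^d,u_Q)$ has complex dimension $\frac12\dim\caO$ and comes
from $\ol{\Phi(Q)}$. So it vanishes if $\dim\caO(Q)<\dim\caO$. If
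$\caO(Q)=\caO$, it equals $c_Q[\ol{\Phi(Q)}]$, where $c_Q$ is the integral of
$\rho^d$ over a nonempty union of components of $\caB_\xi$. Since $-\rho$ is
ample, $c_Q\ne0$.

Let $(e,h_Y,e')$ be a triple for $Y$. The slice $S=e+\frs^{e'}$ is transverse to
every $K$ orbit that it meets. The one-parameter subgroup of $K\times\C^\times$
generated by $(h_Y,-2)$ fixes $e$ and acts on $S$ with strictly negative
weights. Thus $[\ol Z](h_Y,-2)$ computes the equivariant class of $\ol Z\cap S$
in $S$. If $e\notin\ol Z$, this intersection is empty. Otherwise its class is,
up to sign, the product of the weights of $S$ and the weighted degree of
$\ol Z\cap S$, and that degree is positive. Hence
\[
[\ol Z](h_Y,-2)\ne0\iff Y\subset\ol Z.
\]
In particular, for $Q$ over $\caO$ we have $\ell_Z(u_Q)\ne0$ exactly when
$\Phi(Q)=Z$. As $\Phi$ is surjective and the passage from $\{u_Q\}$ to $\{f_Q\}$
is triangular, (1) follows. In (2) one may take $f=u_Q$ with $\Phi(Q)=Z$. For
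any $f$ as in (2), the conditions say that $\phi(\rho^d,f)$ is a nonzero
multiple of $[\ol Z]$.
\qed

\section{examples}
\label{s:ex}

In the first two examples $\caP=\caB$, the short simple root is $\alpha$ and the
long one is $\beta$. We write $a=1-s_\alpha$ and $b=1-s_\beta$, and $\one$ for
the constant function.

\begin{example}
Consider $\Sp(4,\mathbb R)$, with the orbits named as in
\cite[Example 2.7]{CNT}. Let a bar denote the characteristic function of an
orbit closure, and put $r_\pm=\ol{R_\pm}-\ol{T'_\pm}$. Formula \eqref{e:graph}
gives $ar_\pm=2r_\pm$ and $br_\pm=\one$, so $R_+$ and $R_-$ lie over the minimal
orbit. Modulo $\one$ and $r_\pm$, each of the pairs
\[
(x,y)=(\ol{T'_+},\ol{T_+}),\quad(\ol{T'_-},\ol{T_-}),\quad(\ol{S'},\ol S)
\]
satisfies $ax=ay=2x$, $bx=y$ and $by=2y$. So for the subregular orbit, $E$ is the
sum of three reflection representations, and the three projections are
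triangular. The fibers of $\Phi$ over it are $\{T'_+,T_+\}$, $\{T'_-,T_-\}$ and
$\{S',S\}$, in agreement with \cite{CNT}.
\end{example}

\begin{example}
The split form of $\mathrm G_2$ exhibits both nonspecial orbits and a nonabelian
$A$. There are ten $K$ orbits $0,\dots,9$, of dimensions $2,2,2,3,3,4,4,5,5,6$.
Grouping them by their images under $\pi_\alpha$ and under $\pi_\beta$ gives
\begin{align*}
\alpha:&\quad\{0,1,3\},\ \{2\},\ \{4,5\},\ \{6,7\},\ \{8,9\};\\
\beta:&\quad\{0,2,4\},\ \{1\},\ \{3,6\},\ \{5,8\},\ \{7,9\}.
\end{align*}
The last class in each row is of type II, and the other classes of size two are
complex. Let $x_1,\dots,x_5$ and $y_1,\dots,y_5$ be the characteristic functions
of these classes. Then
\[
bx_1=y_1+2y_2+y_3,\quad bx_2=y_1,\quad bx_3=bx_5=y_4,\quad bx_4=y_3+2y_5,
\]
and the same formulas hold for $a$ with $x$ and $y$ exchanged.

The function $v=\one+x_3-x_5$ is led by $7$ and satisfies $av=2v$ and
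$bv=2\cdot\one$. So $7$ lies over the minimal orbit. The functions
$v'=x_1-x_2+x_3$ and $v''=2y_2+y_3+y_4$ are led by $5$ and $8$, and they satisfy
$bv'=v''$ and $av''=v'-v+2\cdot\one$. Modulo $\one$ and $v$ they span the
two-dimensional representation attached to the orbit of dimension eight. Modulo
all four functions, the space $E$ for the subregular orbit is the direct sum of
the submodules
\[
\langle x_2,\ y_1\rangle\quad\text{and}\quad
\langle y_2,\ x_1,\ y_1+y_2+y_3\rangle.
\]
These vectors are led by $2,4$ and by $1,3,6$, so both projections are
triangular. The reflection representation occurs twice. By Remark \ref{r:test},
the six fibers of $\Phi$ are
\[
\{9\},\quad\{7\},\quad\{5,8\},\quad\{2,4\},\quad\{1,3,6\},\quad\{0\}.
\]
\end{example}

\begin{example}[{\bf Double flag varieties}]
Let $K\subset G$ be connected and symmetric, and let $\caP$ be the product of a
partial flag variety of $K$ and one of $G$. Suppose the diagonal subgroup
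$H\simeq K$ of $K\times G$ has finitely many orbits on $\caP$; it need not be
spherical. A point of the conormal variety has moment map image $(-x_\frk,x)$,
where $x=x_\frk+x_\frs\in\frg$. The symmetrized Steinberg map of Fresse and
Nishiyama \cite{FN} records the generic orbit of $x_\frk$. It is the first factor
of $\caO(Q)$, so Theorem \ref{t:main}(a) determines it from the $\caR$-module
$M$.

Their exotic map records the generic orbit of $x_\frs$, and is defined provided
$x_\frs$ is always nilpotent. They conjecture that finiteness of $H\bs\caP$
guarantees this. Here is a proof. Let $F\in\C[\frs]^K$ vanish at $0$, and view
$F(x_\frs)$ as an $H$ invariant function on $T^*\caP$. Its Hamiltonian flow
preserves the moment map of $H$, and hence the conormal variety. That variety is
Lagrangian, so $dF$ restricts to zero on its smooth locus, and $F$ is constant
on each component. Each component meets the zero section, so the constant is
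$0$. By \cite{KR}, $x_\frs$ is nilpotent. Thus the exotic map is always defined,
and it factors through $\Phi$.
\end{example}

\end{document}
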